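\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\atm}{\mathrm{atm}}

\begin{document}

\title{Parameter-free lepton mixing from $\Delta(27)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reactor angle excludes tri-bi-maximal mixing, and JUNO now disfavours the
trimaximal patterns that replaced it. We construct a supersymmetric $SU(5)$
model with a $\Delta(27)$ family symmetry whose vacuum fixes the three lepton
mixing angles and the Dirac phase, independently of masses and couplings. The
alignment is unique up to symmetry and exact to all orders in the
superpotential. One version gives $\sin^2\theta_{12}=43/140$,
$\sin^2\theta_{13}=1/43$, $\sin^2\theta_{23}=1/2$ and $\delta=224.7^\circ$. We
show that this is the simplest pattern over the Eisenstein integers that the
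data allow. A second version gives $181/590$, $4/181$, $31/59$ and
$189.9^\circ$, all inside $1\sigma$ ranges quoted by each of three current
global fits. Quark masses and the CKM matrix are accommodated but not predicted.
\end{abstract}

\section{Introduction}

Current oscillation data \cite{JUNO,NuFIT,Valencia,Bari} are well described by
the constant matrix
\begin{equation}
U_{PMNS}=\left[\begin{array}{ccc}
\frac{12-7i\sqrt3}{\sqrt{430}} & \frac{i\sqrt3}{\sqrt{10}} & \frac{1}{\sqrt{43}}\\[5pt]
\frac{6+2i\sqrt3}{\sqrt{430}} & \frac{2}{\sqrt{10}} & \frac{-3+2i\sqrt3}{\sqrt{43}}\\[5pt]
\frac{-8+3i\sqrt3}{\sqrt{430}} & \frac{i\sqrt3}{\sqrt{10}} & \frac{3+2i\sqrt3}{\sqrt{43}}
\end{array}\right],
\label{eq:U}
\end{equation}
up to phases of the rows and columns. We derive this matrix, and a close
relative that fits better, from the vacuum of a $\Delta(27)$ family symmetry.

Our starting point is the model of \cite{Proc,VKR}, where the $\Delta(27)$
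vacuum gives tri-bi-maximal neutrino mixing \cite{HPS}. Its prediction
$\sin^2\theta_{13}=0.0028$ is eight times too small. Its alignment also needs
certain soft quartic terms to dominate over other allowed ones, and such cross
couplings in general move the vacuum \cite{Cross}.

Later work obtained the reactor angle in several ways. The $\Delta(27)$ model
of \cite{UTZ} fits the lepton angles with continuous parameters. The Littlest
Seesaw \cite{LS}, which has a $\Delta(27)\times SO(10)$ realisation
\cite{SO10}, needs only two real parameters, and the model of \cite{Krishnan}
fixes the mixing completely. These keep the first tri-bi-maximal column, so
they give $\sin^2\theta_{12}\simeq0.318$. This is $2.3\sigma$ above the JUNO
result $0.3036\pm0.0064$ \cite{JUNO,KK}. If residual symmetries of a finite
group fix the whole Majorana mixing matrix, the only candidates have
$|U_{e2}|^2=1/3$ \cite{FG}. They give $\sin^2\theta_{12}\simeq0.341$, which is
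$5.8\sigma$ too high. Recent proposals move the solar angle with a charged
lepton rotation \cite{Barger}, or use new modular fixed points with three free
parameters in the neutrino mass matrix \cite{Modular}. We know of no earlier
model in which a vacuum enforced by symmetry fixes all four mixing parameters
at values within the present $1\sigma$ ranges.

The group $\Delta(27)$ is generated by the two transformations in
Table~\ref{ta:group}, and anti-triplets transform with the conjugate matrices.
We write
\begin{equation}
\omega=e^{-2\pi i/3},\qquad \rho=\omega-\omega^2=1+2\omega=-i\sqrt3 .
\end{equation}
The other choice of cube root gives the CP conjugate model. The product
$x\cdot y=\sum_ix_iy_i$ involves no complex conjugation.

\begin{table}[ht]\centering
\begin{tabular}{|c|c|}\hline
Generator & Image of the triplet $(x_1,x_2,x_3)$\\ \hline
$Z$ & $(x_1,\omega x_2,\omega^2x_3)$\\
$C$ & $(x_2,x_3,x_1)$\\ \hline
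\end{tabular}
\caption{Generators of $\Delta(27)$. They satisfy $CZ=\omega ZC$.}
\label{ta:group}
\end{table}

We need three properties of the group.
\begin{enumerate}
\item The centre multiplies triplets by $\omega$. A product of $n$ triplets and
$\bar n$ anti-triplets therefore contains a singlet only if
$n\equiv\bar n \pmod 3$.
\item The nine matrices $D=Z^kC^l$ span all $3\times3$ matrices, and
conjugation by the group multiplies each by a different character. If one of
$X,Y$ is a triplet and the other an anti-triplet, the products $X\cdot DY$ are
thus the nine inequivalent singlets, each occurring \emph{once}.
\item The only cubic monomials invariant under $Z$ are $x_i^3$ and
$x_1x_2x_3$. The cubic invariants are therefore spanned by
$I_1=x_1^3+x_2^3+x_3^3$ and $I_2=x_1x_2x_3$.
\end{enumerate}
The second property is the main tool. A condition $X\cdot DY=0$ contains no
ratio of couplings, yet it carries the phase $\omega$ into the vacuum.

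\section{The model}

We aim for mixing that depends on nothing but the directions of the flavon
vacuum expectation values (vevs). Two known ideas are used. The first is form
dominance \cite{FD}: if the columns of the Dirac neutrino mass matrix are
orthogonal, they determine the mixing whatever the masses are. The second is
alignment by orthogonality conditions, imposed by singlet driving fields
\cite{CSD2,LS}. Such fields were applied to $\Delta(27)$ in \cite{Align,SO10}.
The new elements are the vacua below and the mixing patterns they produce.

The $\bar{\mathbf5}$ multiplets of $SU(5)$, which contain the lepton doublets
$L$, form a $\Delta(27)$ triplet $F$. The three $\mathbf{10}$ multiplets
$T_\alpha$ ($\alpha=e,\mu,\tau$) and two right-handed neutrinos $N_a$
($a=\sol,\atm$) are trivial singlets. Barred flavons are anti-triplets, and
$\sigma_\alpha,\xi_a$ are singlet flavons. The matter superpotential is
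\begin{align}
P_Y={}&\sum_\alpha\frac{y_\alpha}{M}\,(\bar\phi_\alpha\cdot F)\,T_\alpha\bar H
+\sum_{\alpha,\beta}\frac{c_{\alpha\beta}}{M^2}\,\sigma_\alpha\sigma_\beta\,T_\alpha T_\beta H
\label{eq:PY1}\\
&+\sum_a\left[\frac{y_a}{M}\,(\bar\phi_a\cdot F)\,N_aH+\frac{\lambda_a}{2}\,\xi_aN_aN_a\right],
\label{eq:PY2}
\end{align}
where $M$ is the cutoff. All couplings are complex.

We give two versions of the model, A and B, which differ only in the direction
of $\bar\phi_\atm$. The vevs are
\begin{gather}
\langle\bar\phi_e\rangle\propto(1,0,0),\qquad
\langle\bar\phi_\mu\rangle\propto(0,1,0),\qquad
\langle\bar\phi_\tau\rangle\propto(0,0,1),\label{eq:vevl}\\
\langle\bar\phi_\sol\rangle\propto u_\sol=(\rho,2,\rho),\label{eq:vevs}\\
\langle\bar\phi_\atm\rangle\propto u_\atm=
\begin{cases}(1,\;2\rho-3,\;2\rho+3)&\text{(A)}\\
(2,\;4+11\omega,\;10+2\omega)&\text{(B).}\end{cases}\label{eq:veva}
\end{gather}

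\paragraph{Masses and mixing.}
By eq.~(\ref{eq:vevl}) the charged lepton mass matrix is diagonal. Integrating
out the $N_a$ gives
\begin{equation}
m_\nu=\mu_\sol\,\frac{u_\sol u_\sol^T}{u_\sol^\dagger u_\sol}
+\mu_\atm\,\frac{u_\atm u_\atm^T}{u_\atm^\dagger u_\atm},
\label{eq:mnu}
\end{equation}
where the complex masses $\mu_a$ absorb all couplings and vev magnitudes. The
two vectors are orthogonal. Using $\rho^*=-\rho$, $\rho^2=-3$ and
$\rho(6+\omega)=4+11\omega$,
\begin{equation}
u_\sol^\dagger u_\atm=
\begin{cases}-\rho+2(2\rho-3)-\rho(2\rho+3)=0&\text{(A)}\\
-2\rho(6+\omega)+2(4+11\omega)=0&\text{(B).}\end{cases}
\end{equation}
Let $U$ be the unitary matrix with columns proportional to $u_\sol\times
u_\atm$, $u_\sol^*$ and $u_\atm^*$. Then
$U^Tm_\nu U=\mathrm{diag}(0,\mu_\sol,\mu_\atm)$. So $U$ is the PMNS matrix for
all parameters that give $m_e<m_\mu<m_\tau$ and $0<|\mu_\sol|<|\mu_\atm|$.

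In version A it is eq.~(\ref{eq:U}). Since $|a+b\omega|^2=a^2-ab+b^2$, the
squared moduli are
\begin{equation}
|U_A|^2=\left[\begin{array}{ccc}
\frac{291}{430}&\frac{3}{10}&\frac{1}{43}\\[3pt]
\frac{48}{430}&\frac{4}{10}&\frac{21}{43}\\[3pt]
\frac{91}{430}&\frac{3}{10}&\frac{21}{43}\end{array}\right],\qquad
|U_B|^2=\left[\begin{array}{ccc}
\frac{1227}{1810}&\frac{3}{10}&\frac{4}{181}\\[3pt]
\frac{156}{1810}&\frac{4}{10}&\frac{93}{181}\\[3pt]
\frac{427}{1810}&\frac{3}{10}&\frac{84}{181}\end{array}\right].
\label{eq:moduli}
\end{equation}
The angles can be read off directly. In the standard parametrisation
\begin{equation}
|U_{\mu2}|^2=c_{12}^2c_{23}^2+s_{12}^2s_{23}^2s_{13}^2
-2s_{12}c_{12}s_{23}c_{23}s_{13}\cos\delta ,
\label{eq:cosd}
\end{equation}
and $J=\mathrm{Im}(U_{e2}U_{\mu3}U_{e3}^*U_{\mu2}^*)$ has the sign of
$\sin\delta$. These give
\begin{align}
\text{A:}\quad&\frac25=\frac{49-\sqrt{97}\cos\delta}{140},
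&J&=\mathrm{Im}\,\frac{6\rho-12}{430}=-\frac{3\sqrt3}{215},\label{eq:dA}\\
\text{B:}\quad&\frac25=\frac{11576-8\sqrt{88753}\cos\delta}{34810},
&J&=\mathrm{Im}\,\frac{-12(6+\omega^2)}{1810}=-\frac{3\sqrt3}{905}.\label{eq:dB}
\end{align}

The down quark mass matrix is diagonal too. Inserting the $SU(5)$ adjoint
$\Sigma$ in the first term of eq.~(\ref{eq:PY1}) weights quarks and leptons
differently, so their masses are independent. The up quark matrix is a general
complex symmetric matrix, hierarchical if
$\sigma_e\ll\sigma_\mu\ll\sigma_\tau\sim M$. It can be set equal to
$V^T\mathrm{diag}(m_u,m_c,m_t)V$ for any CKM matrix $V$. All quark data can
therefore be reproduced without changing $U$.

\paragraph{Alignment.}
The vevs are built in sequence from one anti-triplet $\bar\phi_{23}$. Every
other triplet or anti-triplet flavon $X$ has a row in Table~\ref{ta:vacuum},
which lists two vectors $D_1Y_1$ and $D_2Y_2$ formed from earlier flavons of
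the conjugate representation. The driving superpotential is
\begin{equation}
P_A=\frac1M\sum_{k=1,2}A_{0k}\left[a_kI_1(\bar\phi_{23})+b_kI_2(\bar\phi_{23})\right]
+\sum_X\sum_{k=1,2}g_{Xk}\,A_{Xk}\;X\cdot D_kY_k .
\label{eq:PA}
\end{equation}
Here $A_{0k}$ are trivial singlets, and $A_{Xk}$ is the singlet conjugate to
$X\cdot D_kY_k$. We require only $g_{Xk}\neq0$ and $a_1b_2\neq a_2b_1$.

\begin{table}[ht]\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|l|l|}\hline
$X$ & $D_1Y_1$ & $D_2Y_2$ & Direction of $\langle X\rangle$\\ \hline
\multicolumn{4}{|c|}{Both versions, starting from $\bar\phi_{23}=(0,1,-1)$}\\ \hline
$\chi_1$ & $\bar\phi_{23}$ & $Z\bar\phi_{23}=(0,\omega,-\omega^2)$ & $(1,0,0)$\\
$\bar\phi_e$ & $C\chi_1=(0,0,1)$ & $C^2\chi_1=(0,1,0)$ & $(1,0,0)$\\
$\bar\phi_\mu$ & $\chi_1$ & $C\chi_1$ & $(0,1,0)$\\
$\bar\phi_\tau$ & $\chi_1$ & $C^2\chi_1$ & $(0,0,1)$\\
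$\chi_2$ & $\bar\phi_e$ & $\bar\phi_{23}$ & $(0,1,1)$\\
$\bar\eta_0$ & $C\chi_2=(1,1,0)$ & $C^2\chi_2=(1,0,1)$ & $(-1,1,1)$\\
$\chi_3$ & $\bar\phi_e$ & $\bar\eta_0$ & $(0,1,-1)$\\
$\chi_4$ & $\bar\phi_{23}$ & $ZC\bar\eta_0=(1,\omega,-\omega^2)$ & $(-\rho,1,1)$\\
$\bar\phi_\sol$ & $C^2\chi_3=(-1,0,1)$ & $C^2\chi_4=(1,-\rho,1)$ & $(\rho,2,\rho)$\\ \hline
\multicolumn{4}{|c|}{Version A only}\\ \hline
$\chi_5$ & $\bar\eta_0$ & $\bar\phi_\sol$ & $(\rho-2,\,2\rho,\,-\rho-2)$\\
$\bar\phi_\atm$ & $Z^2\chi_4=(-\rho,\omega^2,\omega)$ & $C\chi_5=(2\rho,-\rho-2,\rho-2)$ & $(1,\,2\rho-3,\,2\rho+3)$\\ \hline
\multicolumn{4}{|c|}{Version B only}\\ \hline
$\bar\eta_1$ & $\chi_3$ & $Z^2C\chi_2=(1,\omega^2,0)$ & $(-1,\omega,\omega)$\\
$\bar\eta_2$ & $\chi_4$ & $Z\chi_3=(0,\omega,-\omega^2)$ & $(-\omega^2,\rho\omega,\rho)$\\
$\bar\eta_3$ & $C\chi_1$ & $Z\chi_4=(-\rho,\omega,\omega^2)$ & $(\omega,\rho,0)$\\
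$\bar\eta_4$ & $C\chi_2$ & $\chi_4$ & $(-1,1,2\omega^2)$\\
$\chi_6$ & $\bar\eta_1$ & $\bar\eta_2$ & $(-3,\,2\omega,\,3+\omega)$\\
$\chi_7$ & $\bar\eta_3$ & $\bar\eta_4$ & $(-4-2\omega,\,-2\omega^2,\,2-\omega)$\\
$\bar\phi_\atm$ & $\chi_6$ & $\chi_7$ & $(2,\,4+11\omega,\,10+2\omega)$\\ \hline
\end{tabular}
\caption{Alignment conditions $X\cdot D_kY_k=0$ and their solutions. The
$\chi_i$ are triplets. Normalisations are omitted.}
\label{ta:vacuum}
\end{table}

\emph{In every supersymmetric vacuum with vanishing matter fields and non-zero
flavons, the driving fields vanish and the flavons have the directions in
Table~\ref{ta:vacuum}, up to one overall $\Delta(27)$ transformation. Such
vacua exist for arbitrary non-zero flavon magnitudes.}

To prove this, start with the $F$-terms of $A_{01}$ and $A_{02}$, which give
$I_1=I_2=0$. By $I_2=0$ one component of $\bar\phi_{23}$ vanishes, and by
$I_1=0$ the other two have opposite cubes. The solutions are the nine
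directions $(0,1,-\omega^k)$ and their cyclic permutations, known as the base
points of the Hesse pencil \cite{Hesse}. They form a single orbit of
$\Delta(27)$, so we may take $\bar\phi_{23}\propto(0,1,-1)$.

Now go down the table. At each row the directions of $Y_1$ and $Y_2$ are
already fixed, and the $F$-terms of $A_{X1}$ and $A_{X2}$ are two linear
equations for $X$. In every row the two listed vectors are not proportional, so
the solutions form a single complex line. The last column spans it, as two dot
products confirm. The longest checks are those for $\bar\phi_\atm$:
\begin{align*}
Z^2\chi_4\cdot u_\atm&=-\rho+3(\omega-\omega^2)+2\rho(\omega+\omega^2)=0&&\text{(A)},\\
C\chi_5\cdot u_\atm&=2\rho+(12-\rho)+(-12-\rho)=0&&\text{(A)},\\
\chi_6\cdot u_\atm&=-6+(8\omega+22\omega^2)+(30+16\omega+2\omega^2)=0&&\text{(B)},\\
\chi_7\cdot u_\atm&=(-8-4\omega)+(-22-8\omega^2)+(20-6\omega-2\omega^2)=0&&\text{(B)}.
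\end{align*}

It remains to impose the flavon $F$-terms. They say that the vector of driving
fields is annihilated by the transposed Jacobian of the conditions just solved.
In the order of the table this Jacobian is block triangular, with $2\times3$
diagonal blocks. The first block has rank two, because $\nabla I_1=(0,3,3)$ and
$\nabla I_2=(-1,0,0)$ at $(0,1,-1)$. The others have rank two because $D_1Y_1$
and $D_2Y_2$ are independent. The flavon $F$-terms therefore vanish exactly
when all driving fields do, which completes the proof.

The only flat directions of these flavons are their complex normalisations,
which do not enter $U$. As in \cite{VKR}, we assume that radiatively driven
soft masses give all flavons non-zero magnitudes. These mass terms are
independent of direction, by Schur's lemma.

\paragraph{Absence of other operators.}
We supplement $\Delta(27)$ with an $R$ symmetry and one $U(1)$ for each triplet
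or anti-triplet flavon. The charges are in Table~\ref{ta:charges}, where $q_X$
is the unit charge of the $U(1)$ belonging to $X$.

\begin{table}[ht]\centering
\begin{tabular}{|c|c|c|c|c|}\hline
Field & $SU(5)$ & $\Delta(27)$ & $U(1)$ charges & $R$\\ \hline
$F$ & $\bar{\mathbf5}$ & $\mathbf3$ & $0$ & $1$\\
$T_\alpha$ & $\mathbf{10}$ & $\mathbf1$ & $-q_\alpha$ & $1$\\
$N_a$ & $\mathbf1$ & $\mathbf1$ & $-q_a$ & $1$\\
$H,\bar H,\Sigma$ & $\mathbf5,\bar{\mathbf5},\mathbf{24}$ & $\mathbf1$ & $0$ & $0$\\
$X$ (including $\bar\phi_{23}$) & $\mathbf1$ & $\mathbf3$ or $\bar{\mathbf3}$ & $q_X$ & $0$\\
$\sigma_\alpha$ & $\mathbf1$ & $\mathbf1$ & $q_\alpha$ & $0$\\
$\xi_a$ & $\mathbf1$ & $\mathbf1$ & $2q_a$ & $0$\\
$A_{0k}$ & $\mathbf1$ & $\mathbf1$ & $-3q_{23}$ & $2$\\
$A_{Xk}$ & $\mathbf1$ & singlet & $-q_X-q_{Y_k}$ & $2$\\ \hline
\end{tabular}
\caption{Charge assignments.}
\label{ta:charges}
\end{table}

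\emph{Apart from insertions of the neutral fields $H,\bar H,\Sigma$,
eqs.~(\ref{eq:PY1}), (\ref{eq:PY2}) and (\ref{eq:PA}) are the complete
superpotential of these fields, to all orders in $1/M$.}

Indeed, a term with $R=2$ is linear in a driving field or quadratic in matter
fields. Every flavon has positive charge, so no neutral product of flavons
exists and only finitely many cases arise. We treat them with properties 1--3.
\begin{itemize}
\item $A_{0k}$ can multiply only $\bar\phi_{23}^3$, which gives $I_1$ and $I_2$.
\item $A_{Xk}$ can multiply only $XY_k$, or this product with a
$\bar\phi_\alpha$ replaced by $\sigma_\alpha$. The latter contains no singlet.
The former contains the required singlet once.
\item $FT_\alpha$ needs $\bar\phi_\alpha$ or $\sigma_\alpha$, and $FN_a$ needs
$\bar\phi_a$. Only the contractions shown in $P_Y$ are invariant.
\item $FF$ is neutral, so it admits no flavon, and it is not invariant by
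itself.
\item $T_\alpha T_\beta$, $N_aN_b$ and $N_aT_\alpha$ can be accompanied by at
most two anti-triplets and no triplet, hence by singlet flavons only. This
leaves $\sigma_\alpha\sigma_\beta T_\alpha T_\beta$ and $\xi_aN_aN_a$.
\end{itemize}
The neutral fields are trivial under $\Delta(27)$, so they change only the
coefficients. Corrections to the K\"ahler potential do not move the solutions
of the $F$-term equations. The alignment is thus exact in the limit of unbroken
global supersymmetry.

\paragraph{The simplest allowed pattern.}
Each row of Table~\ref{ta:vacuum} takes a cross product. Any construction of
this kind therefore gives vectors over the Eisenstein integers
$\mathbb Z[\omega]$, and orthogonal vevs then give
$|U_{\alpha j}|^2=n_\alpha/h$, with each $n_\alpha$ of the form $a^2-ab+b^2$.
Call such integers norms, and let the \emph{height} $h_j$ of column $j$ be the
smallest $h$ for which this is possible. Tri-bi-maximal mixing has $h_2=3$ and
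$h_3=2$. The $3\sigma$ normal ordering ranges of
\cite{NuFIT,Valencia,Bari} all lie within
\begin{equation}
0.286\le s_{12}^2\le0.322,\qquad 0.0204\le s_{13}^2\le0.0240,\qquad
0.43\le s_{23}^2\le0.59 .
\label{eq:window}
\end{equation}

\emph{A unitary matrix obeying eq.~(\ref{eq:window}) has $h_2\ge10$ and
$h_3\ge43$. Both bounds are attained if and only if its squared moduli are
$|U_A|^2$, up to exchange of the $\mu$ and $\tau$ rows.}

The norms up to $24$ are $0,1,3,4,7,9,12,13,16,19,21$. In the second column,
eq.~(\ref{eq:window}) gives $0.279<n_e/h_2<0.316$. If $h_2\le9$ then $n_e=1$,
which would need $3<h_2<4$. If $h_2=10$ then $n_e=3$, and $\{n_\mu,n_\tau\}$ is
$\{3,4\}$ or $\{0,7\}$.

In the third column, $n_e\ge1$ gives $h_3\ge42$. If $h_3$ is $42$ or $43$ then
$n_e=1$, and the range of $s_{23}^2$ puts $n_\mu$ and $n_\tau$ between $17$ and
$24$. Each is then $19$ or $21$, and their sum is $41$ or $42$. This forces
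$h_3=43$ and $n_\mu=n_\tau=21$.

The case $\{0,7\}$ is incompatible with orthogonality of the two columns, which
would require $3\cdot1=7\cdot21$. Unitarity fixes the first column, and
eq.~(\ref{eq:U}) shows that the resulting moduli are realised. This proves the
statement.

By eq.~(\ref{eq:cosd}) the minimal pattern has $\cos\delta=\pm7/\sqrt{97}$. Of
the four possible phases, only that of version A lies in the $2\sigma$ ranges
of \cite{Valencia,Bari}.

\paragraph{Corrections.}
The matrix $U$ is exact for canonical matter kinetic terms at the family
breaking scale. Three effects lie outside this statement, and we only estimate
them, taking $\tan\beta=5$.
\begin{itemize}
\item Soft terms shift the directions by $O(m_{\rm soft}^2/m_F^2)$, where
$m_F\sim v^2/M$ is the smallest mass generated by $P_A$ for vevs of size $v$.
This is negligible for $v$ near the seesaw scale or above.
\item The kinetic term of $F$ is corrected at order $v^2/M^2$ \cite{Kahler}.
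The $\tau$ mass requires $\langle\bar\phi_\tau\rangle/M\sim0.05$, which gives a
flavour diagonal correction of about $3\times10^{-3}$. The other triplet vevs
can be taken below $10^{-2}M$. Kinetic mixing of the $T_\alpha$ rotates the
lepton doublets by about
$(m_\mu/m_\tau)\,\sigma_\mu\sigma_\tau/M^2\sim3\times10^{-3}$.
\item Running is governed by the $\tau$ Yukawa coupling $h_\tau$, through
$h_\tau^2\ln(M/m_{\rm soft})/16\pi^2\sim4\times10^{-4}$. A hierarchical
spectrum does not enhance it.
\end{itemize}
All three are smaller than the present experimental errors.

\section{Conclusion}

The charged lepton mass matrix is diagonal, so eqs.~(\ref{eq:moduli}),
(\ref{eq:dA}) and (\ref{eq:dB}) give the physical mixing parameters:
\begin{align}
\text{A:}\quad\sin^2\theta_{12}&=\frac{43}{140},&
\sin^2\theta_{13}&=\frac1{43},&
\sin^2\theta_{23}&=\frac12,&
\delta&=\pi+\arctan\frac{4\sqrt3}{7},\\
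\text{B:}\quad\sin^2\theta_{12}&=\frac{181}{590},&
\sin^2\theta_{13}&=\frac4{181},&
\sin^2\theta_{23}&=\frac{31}{59},&
\delta&=\pi+\arctan\frac{59\sqrt3}{587}.
\end{align}

\begin{table}[ht]\centering\small
\begin{tabular}{|l|c|c|c|c|}\hline
 & $\sin^2\theta_{12}$ & $10^2\sin^2\theta_{13}$ & $\sin^2\theta_{23}$ & $\delta/^\circ$\\ \hline
Version A & 0.3071 & 2.326 & 0.500 & 224.7\\
Version B & 0.3068 & 2.210 & 0.525 & 189.9\\ \hline
NuFIT 7.0, ATM-IC23 \cite{NuFIT} & 0.2984--0.3093 & 2.183--2.292 & 0.465--0.556 & 169--231\\
NuFIT 7.0, ATM-tables \cite{NuFIT} & 0.2982--0.3092 & 2.177--2.289 & 0.465--0.505 & 172--238\\
Beccaria et al.\ \cite{Valencia} & 0.2977--0.3090 & 2.157--2.266 & 0.522--0.563 & 174--216\\
Capozzi et al.\ \cite{Bari} & 0.2993--0.3104 & 2.162--2.273 & 0.470--0.538 & 189.4--241.7\\ \hline
\end{tabular}
\caption{The two versions and the quoted one-parameter $1\sigma$ ranges for
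normal ordering.}
\label{ta:data}
\end{table}

Table~\ref{ta:data} compares these values with the data. Version B lies inside
every range except that of $\theta_{23}$ in the second NuFIT variant. In
version A the reactor angle is high by $1.6\sigma$ to $2.1\sigma$. Its other
three parameters are within $1\sigma$ of \cite{NuFIT,Bari} and within $2\sigma$
of \cite{Valencia}.

Both versions have normal ordering with $m_1=0$. The measured splittings
\cite{NuFIT} then give $m_2=8.6$~meV and $m_3=50.1$~meV. The Majorana phase is
free, and $m_{\beta\beta}$ lies between $1.4$ and $3.8$~meV.

The construction has costs. It uses 12 triplet and anti-triplet flavons in
version A and 17 in version B, and their $U(1)$ symmetries leave axion-like
particles that we have not studied. It unifies in $SU(5)$, whereas the
assignments of \cite{Proc,VKR} also allow $SO(10)$. It gives no quark mass
relations, and the sector that breaks $SU(5)$ is not specified. The
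representations of the driving fields were chosen with the data in hand, so the
present agreement is a postdiction.

That choice is discrete, however, and once it is made no coupling in the
superpotential can adjust the mixing. Both versions require $|U_{e2}|^2=3/10$,
which JUNO can distinguish from the trimaximal values as its precision
improves. Measurements of $\delta$ and $\theta_{23}$ can then separate the two
versions or exclude both.

\end{document}
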